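\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{crl}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\holim}{holim}

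\title{The $\lambda$-ring structure of higher arithmetic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the higher arithmetic $K$-groups of a projective arithmetic
variety form a $\lambda$-ring, with integral coefficients. This holds for the
groups of Takeda and for those of Deligne and Soul\'e, and the variety may be
singular outside its generic fiber. The Adams operations satisfy
$\Psi^k\Psi^l=\Psi^{kl}$ and respect Takeda's product in all degrees. In
dimension $d$, the group of degree $n\geq 1$ is the direct sum of its weight
spaces once $(2n+2d)!$ is inverted. The proofs rest on the fact that an
operation on $K$-theory, together with a homotopy making it commute with the
regulator, is determined by its effect on the arithmetic $K_0$-groups of
Grassmannians.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the algebra of exterior power operations in higher
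Arakelov theory. In algebraic $K$-theory these operations are defined over the
integers, obey the identities of a $\lambda$-ring, and give a decomposition by
weights with bounded denominators. We establish the three properties for higher
arithmetic $K$-groups.

Let $X$ be a flat projective scheme over $\Z$ with smooth generic fiber. The
ring $\hK_0(X)$ of Gillet and Soul\'e \cite{GS} carries exterior power
operations, and R\"ossler \cite{Roe} proved the $\lambda$-ring identities for
them. Takeda \cite{Tak} extended $\hK_0(X)$ to a series of groups
$\hK_n^T(X)$, with exact sequences
\begin{equation}\label{exact}\tag{$*$}
K_{n+1}(X)\xrightarrow{\ch}\bigoplus_p\cD^{2p-n-1}(X,p)/\im d
\xrightarrow{a}\hK^T_n(X)\xrightarrow{\zeta}K_n(X)\to 0,
\end{equation}
where $\cD^*(X,p)$ is the Deligne complex of differential forms. For $n\geq1$
the homotopy groups $\hK_n(X)$ of the fiber of the regulator, proposed earlier
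by Deligne and Soul\'e, are subgroups of $\hK_n^T(X)$.

Operations in positive degree were first considered by Feliu \cite{Fel}. Her
main result is a pre-$\lambda$-ring structure on $\hK_*(X)_\Q$ and
$\hK_*^T(X)_\Q$ for regular $X$, obtained from a chain morphism (see however
Remark \ref{feliu}). The behavior of these operations under products and
composition is left there as an open problem. For schemes smooth over the base,
Scholbach \cite{Sch} identified $\hK_n(X)$ with Arakelov motivic cohomology and
deduced that $\hK_n(X)_\Q$ is a sum of Adams eigenspaces. As he points out,
his method does not reach $\hK_n^T(X)$, which is not homotopy invariant. Both
results on operations need rational coefficients. These discard much more than
the torsion of $K_n(X)$: for instance $K_4(\Z)=0$, while
$\hK_4(\Spec\Z)\cong\R/\Z$.

We construct homomorphisms
$$\lambda^k:\hK_n^T(X)\to\hK_n^T(X),\qquad
\lambda^k:\hK_n(X)\to\hK_n(X),\qquad k,n\geq 1,$$
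without inverting any integer, and we show that they make $\hK_*^T(X)$ and
$\hK_*(X)$ into \emph{$\lambda$-rings} (Theorem \ref{main}). The associated
Adams operations satisfy
$$\Psi^k\Psi^l=\Psi^{kl},\qquad
\Psi^k(x\times y)=\Psi^k(x)\times\Psi^k(y),$$
where $\times$ is Takeda's product and $x,y$ have arbitrary degrees. In positive
degree, every natural homotopy between $\ch\circ\,\psi^k$ and $\psi^k\circ\ch$,
integral or rational, leads to these same operations (Theorem \ref{indep}).
Finally, if $d=\dim X$ and $n\geq1$, then $\gamma^k$ vanishes on $\hK_n^T(X)$
for $k>2n+2d+1$, and there is a \emph{weight decomposition}
$$\hK_n^T(X)_R=\bigoplus_{p=1}^{2n+2d+1}\hK_n^T(X)_R^{(p)},\qquad
R=\Z\Big[\frac{1}{(2n+2d)!}\Big]$$
(Theorem \ref{weights}).

The strategy of reducing statements on higher $K$-groups to the $K_0$ of
Grassmannians is due to Riou \cite{Riou}. It was carried to singular schemes by
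Zanchetta \cite{Zan} and applied to the regulator in \cite{Sch}. In our
situation one has to control the homotopy as well as the operation, and this
homotopy is not unique, because $H^1_{\cD}(\Spec\Z,\R(1))\neq0$. We show that
the $\hK_0$ of Grassmannians records exactly the missing information. The
identities then follow from R\"ossler's theorem.

The idea of characterizing refined operations by universal examples also occurs
in Bunke's work on differential $K$-theory of manifolds \cite{Bun}, and our
groups with parameters are a simplicial variant of those of Bunke and Tamme
\cite{BT1,BT2}. Two recent $\lambda$-ring theorems are close in spirit: that of
Liu and Ma \cite{LM} for the differential $K^0$ of a closed manifold, and that
of K\"ock and Turner \cite{KT} for relative algebraic $K$-groups. Neither
concerns the groups studied here.

\medskip
Section 1 collects the facts we need on Deligne complexes and arithmetic
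$K$-groups. In Section 2 we place $\hK_n^T(X)$ inside a group depending on a
simplicial set. Section 3 contains the existence and uniqueness theorem for
operations on these groups. The results announced above are proved in
Section 4.

\medskip
\textbf{Notation.} We write $M_R=M\otimes R$. The cycles of degree $n$ of a
chain complex $C$ are denoted by $Z_nC$, and cochain complexes are regarded as
chain complexes by reversing degrees. All $\lambda$-rings are special, and a
pre-$\lambda$-ring is only required to satisfy the addition formula. A
commutative graded $\Q$-algebra is always given the $\lambda$-ring structure in
which $\psi^k$ is multiplication by $k^p$ on the piece of weight $p$.

Let $\cV$ be the category of flat quasi-projective schemes over $\Z$ with smooth
generic fiber. Morphisms and mapping spaces $\Map(-,-)$ of presheaves of spaces
on $\cV$ are taken in the derived sense, with respect to sectionwise weak
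equivalences. An actual morphism of simplicial presheaves is called
\emph{strict}. We put $S^n=\Delta^n/\partial\Delta^n$.

\section{Higher arithmetic $K$-theory}

This section fixes the complexes and groups to be used. Our final results
concern projective schemes, but the proofs involve all of $\cV$. We impose no
condition at infinity on forms or metrics.

\subsection{Deligne complexes}
For $X\in\cV$, let $E^*=\bigoplus E^{a,b}$ be the algebra of smooth complex
forms on $X(\C)$, with Hodge filtration $F$, and let
$E^*_\R(p)=(2\pi i)^pE^*_\R$. The complex $\cD^*(X,p)$ of Burgos \cite{Bur}
consists in degree $m$ of the $\overline{F_\infty^*}$-invariant elements of
$$E_\R^{m-1}(p-1)\cap\bigoplus_{a,b<p}E^{a,b}\quad(m<2p),\qquad
E^m_\R(p)\cap\bigoplus_{a,b\geq p}E^{a,b}\quad(m\geq2p).$$
It is naturally quasi-isomorphic to the invariant part of
\begin{equation}\label{deligne}
R\Gamma\big(X(\C),\ \R(p)\to\cO\to\Omega^1\to\dots\to\Omega^{p-1}\big),
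\end{equation}
with $\Omega^j$ the sheaf of holomorphic $j$-forms. Its product $\bullet$ is
associative only up to homotopy.

The Thom--Whitney complex $\cA^*(X,p)$ consists of the invariant elements of
$$\{\omega\in\C[t,dt]\otimes_\C E^*:\ \omega|_{t=0}\in E^*_\R(p),\quad
\omega|_{t=1}\in F^p\}.$$
Put
$$\cD_n(X)=\bigoplus_{p\geq0}\cD^{2p-n}(X,p),\qquad
\cA_n(X)=\bigoplus_{p\geq0}\cA^{2p-n}(X,p).$$
These sums are finite, and we call $p$ the weight. The wedge product makes
$\cA(X)$ an associative, graded commutative differential algebra. We abbreviate
$Z_n(X)=Z_n\cD(X)$ and $H_n(X)=H_n(\cD(X))$. The elements of $Z_0(X)$ are sums
of closed forms of type $(p,p)$.

By \cite[\S\S2--3]{Bur} and \cite[\S6]{BW} there are natural
quasi-isomorphisms $\iota:\cD\to\cA$ and $\kappa:\cA\to\cD$, preserving
weights, such that
$$\kappa\iota=\mathrm{id},\qquad \kappa(\iota x\wedge\iota y)=x\bullet y.$$
For $x\in\cD^m(X,p)$ one has $\iota x=x$ if $m\geq2p$, and otherwise
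$$\iota x=(1-t)(x'-x'')+2tx'+dt\wedge x,\qquad
x'=\partial x^{p-1,m-p},\quad x''=\bar\partial x^{m-p,p-1}.$$
These formulas show that
\begin{equation}\label{linear}
\iota(\omega\wedge x)=\iota\omega\wedge\iota x\qquad
\text{for }\omega\in Z_0(X).
\end{equation}

\begin{lmm}\label{hodge}
If $X$ is projective and $n,m\geq1$, the product
$H_n(X)\otimes H_m(X)\to H_{n+m}(X)$ is zero.
\end{lmm}
\begin{proof}
We compute in $\cA$. Taking invariants is exact, so we may ignore $F_\infty$.
Let $\omega$ be closed, of weight $p$ and cohomological degree $i<2p$. Its
restrictions to $t=0$ and $t=1$ have the same de Rham class, which lies in
$H^i(X(\C),\R(p))\cap F^p=0$. By Hodge theory they are $d\eta_0$ and $d\eta_1$,
with $\eta_0\in E^*_\R(p)$ and $\eta_1\in F^p$. After subtracting
$d((1-t)\eta_0+t\eta_1)$, the form $\omega$ vanishes at both ends. It is then
cohomologous to $dt\wedge\int_0^1\omega$, and the product of two forms of this
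shape is zero.
\end{proof}

\subsection{The Chern character and the arithmetic $K$-groups}
Let $\widehat S(X)$ be the Waldhausen construction of the category of hermitian
vector bundles on $X$, made functorial in $X$ in the usual way. Let
$K(X)=\Omega|\widehat S(X)|$. The higher Bott--Chern forms of Burgos and Wang
\cite{BW} give a chain morphism
\begin{equation}\label{bw}
\ch:\widetilde C_{*+1}(|\widehat S(X)|)\to\cD_*(X)
\end{equation}
on reduced cellular chains \cite{Tak}. These forms are integrals along the
compact fibers of $X(\C)\times(\PP^1)^n\to X(\C)$. The identities they satisfy
come from Stokes' formula and symmetries in the fibers, and are local on
$X(\C)$. Hence \eqref{bw} is defined and natural on all of $\cV$. For
projective $X$ it induces the Beilinson regulator.

An element of Takeda's group $\hK_n^T(X)$ is represented by a pointed cellular
map $f:S^{n+1}\to|\widehat S(X)|$ and a class $\eta\in\cD_{n+1}(X)/\im d$. Two
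pairs are identified if the maps are joined by a cellular homotopy whose image
under \eqref{bw}, suitably oriented, is the difference of the two classes.
Besides \eqref{exact}, there is a homomorphism
$$\ch:\hK_n^T(X)\to Z_n(X),\qquad(f,\eta)\mapsto\ch(f)+d\eta.$$
For $n\geq1$ its kernel is the Deligne--Soul\'e group $\hK_n(X)$, while
$\hK_0^T(X)$ is the group $\hK_0(X)$ of Gillet and Soul\'e \cite{Tak}.

For projective $X$, the ring $\hK_0(X)$ has a natural pre-$\lambda$-ring
structure with $\lambda^k[\overline E]=[\bigwedge^k\overline E]$, and $\zeta$
and $\ch$ are morphisms of pre-$\lambda$-rings \cite[\S7]{GS}. Regularity of
$X$ plays no role in the constructions recalled so far. The next theorem will
be needed only for products of Grassmannians.

\begin{thm}[R\"ossler \cite{Roe}]\label{roessler}
If $X\in\cV$ is regular and projective, then $\hK_0(X)$ is a $\lambda$-ring.
\end{thm}

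\section{Arithmetic $K$-groups with simplicial parameters}

Exterior powers are not additive, so we replace complexes by simplicial sets.
We then attach a group to $X$ and a finite simplicial set $T$, in such a way
that spheres give back Takeda's groups.

\subsection{Two simplicial models}
Let $N^*(T)$ be the normalized rational cochains of $T$ and $P^*(T)$ its
rational polynomial forms. Integration $I:P^*\to N^*$ has a natural section
$W$, a chain morphism given by Whitney forms \cite{Dup}. Define simplicial
presheaves $D$ and $A$ by
$$D(X)_q=Z_0(N^*(\Delta^q)\otimes\cD(X)),\qquad
A(X)_q=Z_0(P^*(\Delta^q)\otimes\cA(X)).$$
The first is the Dold--Kan construction of $\cD$. The second is a presheaf of
simplicial commutative $\Q$-algebras graded by weight, hence \emph{a presheaf
of simplicial $\lambda$-rings}. We have strict additive morphisms
$$j=W\otimes\iota:D\to A,\qquad\rho=I\otimes\kappa:A\to D,\qquad
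\rho j=\mathrm{id}.$$
They are weak equivalences. Indeed, a complex of $\Q$-vector spaces is a sum of
shifts of $\Q$ and of the cone of $\mathrm{id}_\Q$. So the claim reduces to the
facts that $P^i(\Delta^\bullet)$ is contractible and that its closed forms are
a $K(\Q,i)$, whose homotopy is detected by integration \cite{BG}.

Looping \eqref{bw} gives a loop map $\ch:K\to D$. We also write $\ch$ for its
composition with $j$. From now on $B$ stands for either $D$ or $A$. For finite
$T$ we have $\Hom(T,B(X))=Z_0C$, where $C=C_B(T,X)$ is $N^*(T)\otimes\cD(X)$ or
$P^*(T)\otimes\cA(X)$ respectively.

\subsection{The groups $\hK_B(T,X)$}
\begin{dfn}
For $X\in\cV$ and a finite simplicial set $T$, let
$$\hK_B(T,X)=\pi_0\big(K(X)^T\times^h_{B(X)^T}\Hom(T,B(X))\big),$$
where $\Hom(T,B(X))$ is the \emph{discrete} set of vertices of $B(X)^T$.
\end{dfn}

An element is thus a class of triples $x=(\xi,\omega,h)$, with $\xi\in K(X)^T$,
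$\omega\in Z_0C$, and $h$ a path from $\ch(\xi)$ to $\omega$. We put
$\zeta(x)=[\xi]$ and $\ch(x)=\omega$. The elements with a given $\omega$ are
the components of the homotopy fiber of $K(X)^T\to B(X)^T$ over $\omega$. In
particular, if $F$ is the homotopy fiber of $K\to B$, then
\begin{equation}\label{flat}
\{x\in\hK_B(T,X):\ch(x)=0\}=[T,F(X)].
\end{equation}

Composition of loops makes $\hK_B(T,X)$ a group. The fundamental groupoid of
$B(X)^T$ has $Z_0C$ as its set of objects, and the morphisms from $\omega$ to
$\omega'$ are the $\eta\in C_1/dC_2$ with $d\eta=\omega'-\omega$. This gives a
homomorphism $a:C_1\to\hK_B(T,X)$, $a(\eta)=(0,d\eta,\eta)$, natural in $T$ and
$X$. Adding $a(\eta)$ to a triple prolongs its path by $\eta$.

\begin{lmm}\label{spheres}
\begin{enumerate}[(i)]
\item The map $j$ identifies $\hK_D(T,X)$ with the set of $x\in\hK_A(T,X)$ such
that $\ch(x)\in j\Hom(T,D(X))$.
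\item We have $\hK_D(*,X)=\hK_0(X)$ and
$\hK_D(S^n,X)=\hK_0(X)\oplus\hK_n^T(X)$, where the second summand is the kernel
of restriction to the base point. This is compatible with $a$, $\zeta$ and
$\ch$.
\end{enumerate}
\end{lmm}
\begin{proof}
Part (i) holds because $j$ is injective and induces equivalences of homotopy
fibers. For (ii), the base point splits the diagram defining $\hK_D(S^n,X)$
into the diagram for a point and the diagram
$\Omega^nK(X)\to\Omega^nD(X)\leftarrow Z_n(X)$. A point of the homotopy
pull-back of the latter is a map $f:S^{n+1}\to|\widehat S(X)|$, which may be
taken cellular, together with a path from $\ch(f)$ to a vertex. Up to homotopy
such a path is a class $\eta\in\cD_{n+1}(X)/\im d$, and it ends at
$\ch(f)+d\eta$. Moving $f$ by a homotopy changes $\eta$ by the image of that
homotopy under \eqref{bw}. This is Takeda's equivalence relation.
\end{proof}

\subsection{Lifts}
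\begin{dfn}
Let $\phi:B^m\to B$ be strict. A \emph{lift} of $\phi$ is a morphism
$f:K^m\to K$ together with a homotopy $H$ from $\ch\circ f$ to
$\phi\circ\ch^m$, the pair being taken up to homotopy. In other words, it is a
component of the homotopy fiber of $\Map(K^m,K)\to\Map(K^m,B)$ over
$\phi\circ\ch^m$.
\end{dfn}

A lift $\Phi=(f,H)$ acts, naturally in $T$ and $X$, by
$$\Phi:\hK_B(T,X)^m\to\hK_B(T,X),\qquad
(\xi,\omega,h)\mapsto\big(f(\xi),\ \phi(\omega),\ H(\xi)*\phi(h)\big).$$
Lifts can be substituted into one another by pasting homotopies, and the action
respects substitution. If $m=1$ and $\phi$ is induced by a chain endomorphism
of $\cD$ or $\cA$, the formula shows that
\begin{equation}\label{aformula}
\Phi(x+a(\eta))=\Phi(x)+a(\phi\eta).
\end{equation}

\section{Universal hermitian bundles}

The aim of this section is to describe all the lifts of a given $\phi$. We
first express the mapping spaces involved in terms of Grassmannians.

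\subsection{Grassmannians}
Let $G_{r,s}$ be the Grassmannian over $\Z$ of rank $r$ quotients of
$\cO^{r+s}$. Give the universal quotient $\overline Q_{r,s}$ the metric induced
by the standard one. Under the usual embeddings, $\overline Q_{r,s+1}$ restricts
to $\overline Q_{r,s}$, and $\overline Q_{r+1,s}$ restricts to the orthogonal sum
$\overline\cO\oplus\overline Q_{r,s}$. Put
$$Y_N=\{-N,\dots,N\}\times G_{N,N},$$
and let $u_N\in\hK_0(Y_N)$ be $i+[\overline Q_{N,N}]-N$ on the $i$-th
component. Its pull-backs by the projections form a tuple
$\bu_N\in\hK_0(Y_N^m)^m$, and $\bu_{N+1}$ restricts to $\bu_N$.

Let $\epsilon\in\cD^1(\Spec\Z,1)$ be the constant function $1$.

\begin{lmm}\label{grass}
Let $Y$ be a finite disjoint union of products of Grassmannians.
\begin{enumerate}[(i)]
\item $H_2(Y)=0$, the group $H_0(Y)$ embeds naturally in $H^*(Y(\C),\C)$, and
$\epsilon\,\bullet:H_0(Y)\to H_1(Y)$ is bijective.
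\item $K_1(Y)$ is finite. Hence $\ch:K_1(Y)\to H_1(Y)$ is zero and
$a:H_1(Y)\to\hK_0(Y)$ is injective.
\end{enumerate}
\end{lmm}
\begin{proof}
All the cohomology of $Y(\C)$ has type $(q,q)$. So the cohomology of
\eqref{deligne} in degrees $2p-2$, $2p-1$ and $2p$ is $0$,
$H^{2p-2}(Y(\C),\R(p-1))$ and $H^{2p}(Y(\C),\R(p))$ respectively. For a closed
$(p,p)$-form $\omega$, the product $\epsilon\bullet\omega$ is $\omega$ regarded
in $\cD^{2p+1}(Y,p+1)$. This proves (i). Since $Y$ is cellular, $K_0(Y)$ is
finitely generated and $K_1(Y)=K_0(Y)\otimes K_1(\Z)$, with $K_1(\Z)=\Z/2$.
\end{proof}

Call a presheaf $L$ \emph{local} if $\Map(-,L)$ takes every morphism which is an
integral homology isomorphism on Zariski stalks to an equivalence. Such a
morphism induces a stalkwise equivalence of suspension spectra. By the theorem
of Brown and Gersten \cite{BrG}, the infinite loop space of a presheaf of
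spectra with the Mayer--Vietoris property is therefore local. This applies to
$K$ and to its rationalization $K_\Q$ by \cite[Theorem 8.1]{TT}. It applies to
each weight of $D$, by partitions of unity, and so to each weight of $A$.
Homotopy limits of local presheaves are local.

Let $BGL_r$ be the presheaf of classifying spaces of the groupoids of rank $r$
vector bundles. On stalks it is equivalent to the simplicial scheme
$B_\bullet GL_r$.

\begin{prp}\label{maps}
Let $L$ be $K$, $K_\Q$, $D$, $A$, or a product of weight components of $A$. For
all $m\geq0$, the bundles $Q_{r,s}$ and the classes $\zeta(\bu_N)$ give
equivalences
$$\Map(BGL_r^m,L)\simeq\holim_sL(G_{r,s}^m),\qquad
\Map(K^m,L)\simeq\holim_NL(Y_N^m).$$
\end{prp}
\begin{proof}
On stalks, $\Z\times BGL_\infty\to K$ is Quillen's plus construction. Since $L$
is local, the second equivalence follows from the first by passing to the limit
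in $r$ and using cofinality. In the first one we may replace $BGL_r$ by
$B_\bullet GL_r$, and then both sides involve only smooth schemes over $\Z$. On
these, $K$ and $K_\Q$ are homotopy invariant and satisfy Nisnevich descent, and
$G_{r,\infty}\to BGL_r$ is an $\mathbb A^1$-equivalence
\cite[\S4, Proposition 3.7]{MV}. This settles the cases $K$ and $K_\Q$.

The remaining presheaves are not homotopy invariant, and we argue directly. Let
$G=GL_r(\C)^m$. By \eqref{deligne}, it suffices to see that $B_\bullet G$ and
$G_{r,\infty}(\C)^m$ have the same cohomology with coefficients in $\R$ and in
each $\Omega^j$. For $\R$ this is classical. For $\Omega^j$ it is enough to show
that $H^q(\Omega^j)=0$ for $q\neq j$ on both sides, since the Hodge--de Rham
spectral sequence then identifies $H^j(\Omega^j)$ naturally with
$H^{2j}(-,\C)$. The vanishing is well known for Grassmannians. For
$B_\bullet G$ we use the holomorphic form of an argument of Bott \cite{Bott}.

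Each $B_qG=G^{q+1}/G$ is Stein, so we need only global forms. Using left
invariant forms, these are
$$\Omega^j(B_qG)=\big(\cO(G^{q+1})\otimes\textstyle\bigwedge^jV^q\big)^G,
\qquad V^q=\ker\big(\mathrm{sum}:(\mathfrak g^*)^{q+1}\to\mathfrak g^*\big).$$
The cosimplicial vector space $\cO(G^{\bullet+1})$ has cohomology $\C$ in degree
$0$, by an extra degeneracy. The normalized complex of $V^\bullet$ is
$\mathfrak g^*$ in degree $1$. By the Eilenberg--Zilber theorem, the cohomology
before taking invariants is $S^j\mathfrak g^*$ in degree $j$. Averaging over a
maximal compact subgroup exhibits the complex of $G$-invariants as a direct
summand. Its cohomology is therefore concentrated in degree $j$.
\end{proof}

\subsection{Existence and uniqueness of lifts}
\begin{thm}\label{rigid}
Let $\phi:B^m\to B$ be strict. Let $z_N\in\hK_B(*,Y_N^m)$ be elements compatible
with restriction, such that $\ch(z_N)=\phi(\ch(\bu_N))$. Then there is exactly
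one lift $\Phi$ of $\phi$ with $\Phi(\bu_N)=z_N$ for all $N$.
\end{thm}
\begin{proof}
Let $\xi_N\in K(Y_N^m)^m$ be the tautological point. Let $L_N$ be the homotopy
fiber of $K(Y_N^m)\to B(Y_N^m)$ over $\phi(\ch(\xi_N))$. By Proposition
\ref{maps}, the set of lifts is $\pi_0\holim L_N$. By Lemma \ref{grass}, the
group $\pi_1L_N$, at any base point, embeds in the finite group $K_1(Y_N^m)$.
The $\varprojlim^1$ terms in Milnor's exact sequence thus vanish, and the set of
lifts is $\varprojlim\pi_0L_N$.

Write $\bu_N=(\xi_N,\ch(\bu_N),h_N)$. The path $h_N$ is unique up to homotopy,
because $K_1(Y_N^m)\to H_1(Y_N^m)$ is zero. In particular $h_{N+1}$ restricts
to $h_N$. Concatenation with $\phi(h_N)$ therefore gives bijections
$$\pi_0L_N\cong\{z\in\hK_B(*,Y_N^m):\ \ch(z)=\phi(\ch(\bu_N))\}$$
compatible with restriction. By the definition of the action, they send the
class of a lift $\Phi$ to $\Phi(\bu_N)$.
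\end{proof}

\section{Lambda operations on higher arithmetic $K$-theory}

We now show that $\hK_A(T,X)$ is a $\lambda$-ring. We then study its product
when $T$ is a sphere or a product of two spheres, and deduce the main theorems.

\subsection{Lambda operations with parameters}
Let $U_m=\Z[\lambda^i(s_l):i\geq1,\ 1\leq l\leq m]$ be the free $\lambda$-ring on
$m$ generators. An element $f\in U_m$ can be evaluated on $m$-tuples in any
pre-$\lambda$-ring. A $\lambda$-ring structure on a set $M$ amounts to a map
$M^m\to M$ for each $m\geq0$ and $f\in U_m$, such that generators give
projections and substitution gives composition.

Each $f\in U_m$ defines a strict morphism $f_A:A^m\to A$. Since $\ch$ is a
morphism of pre-$\lambda$-rings on $\hK_0$, Theorem \ref{rigid} provides a
unique lift $\widehat f$ of $f_A$ such that
$$\widehat f(\bu_N)=f(\bu_N)\qquad\text{for all }N.$$
To compose such lifts we need to know their values on other elements.

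\begin{prp}\label{degzero}
If $X\in\cV$ is projective, then $\widehat f(\bx)=f(\bx)$ for all
$\bx\in\hK_0(X)^m$.
\end{prp}
\begin{proof}
We may assume that $X$ is connected. The difference
$\delta(\bx)=\widehat f(\bx)-f(\bx)$ is natural in $X$ and satisfies
$\ch\delta(\bx)=0$.

Call a class in $K_0(X)$ \emph{basic} if it is $[E]-\rk E$ with $E$ globally
generated. These are the pull-backs of the classes $[Q_{N,N}]-N$, and they are
closed under addition. Every class is an integer plus a difference of two basic
classes. To see this, let $L$ be very ample. Then $1-[L]$ is nilpotent, so
$[L]^{-1}$ is an integral polynomial in $[L]$, and it suffices to write
$[E]=[E\otimes L^{\otimes i}][L]^{-i}$ with $i$ large. In particular, every
tuple in $K_0(X)$ is a pull-back from a product of Grassmannians.

\emph{Step 1: $\zeta\delta=0$.} The morphism $K^m\to K$ underlying $\widehat f$
induces a natural map $f':K_0^m\to K_0$ on $\cV$, and we claim that
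$f'=f$ on $K_0(X)^m$. The two maps agree on $\zeta(\bu_N)$. They therefore agree
on connected affine schemes, where every class is an integer plus a basic class.
A product of Grassmannians $Y$ admits a vector bundle torsor $J\to Y$ with $J$
affine (Jouanolou's device), and $K_0(Y)=K_0(J)$. So they agree on $Y$, and hence
on $X$. It follows from \eqref{exact} that $\delta(\bx)\in a(H_1(X))$.

\emph{Step 2: $\delta(\bx)$ depends only on $\zeta(\bx)$.} Let
$\bx'=\bx+a(\eta)$ with $\eta\in\cD_1(X)^m$. On $X\times\PP^1$, with affine
coordinate $z$, consider
$$\widetilde\bx=\bx+a\Big(\frac{|z|^2}{1+|z|^2}\,\eta\Big).$$
It restricts to $\bx$ at $0$ and to $\bx'$ at $\infty$. By Step 1,
$\delta(\widetilde\bx)=a(c)$ with $c\in H_1(X\times\PP^1)$. On projective
schemes, Hodge theory embeds $H_1$ naturally in singular cohomology. So $c$ has
the same restriction at $0$ and at $\infty$, and $\delta(\bx)=\delta(\bx')$.

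\emph{Step 3: $\delta=0$.} By Step 2 it is enough to treat products of
Grassmannians $Y$. On these, Lemma \ref{grass} turns $\delta$ into a family of
natural maps $\delta_q:K_0(Y)^m\to H^{2q}(Y(\C),\C)$. Fix $q$ and
$\mathbf i\in\Z^m$. In any fixed range of degrees and for $N$ large, the
cohomology of $G_{N,N}(\C)$ is polynomial on the classes $\ch_l(Q_{N,N})$,
$l\geq1$. Evaluating $\delta_q$ on $G_{N,N}^{2m}$, we find a polynomial $P$,
homogeneous of weight $q$, such that
$$\delta_q(\mathbf i+\mathbf b-\mathbf b')=P(\ch\mathbf b,\ch\mathbf b')$$
for all tuples $\mathbf b,\mathbf b'$ of basic classes. The left side does not
change if a third basic tuple is added to both $\mathbf b$ and $\mathbf b'$.
Applied on $G_{N,N}^{3m}$, this gives the polynomial identity
$P(v+v'',v'+v'')=P(v,v')$. Hence $P(v,v')=P(v-v',0)$. But $P(v,0)=0$, because
$\delta(\bu_N)=0$ for all $N$. Thus $P=0$.
\end{proof}

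\begin{thm}\label{param}
For every $X\in\cV$ and every finite $T$, the lifts $\widehat f$ make
$\hK_A(T,X)$ a $\lambda$-ring, naturally in $T$ and $X$. Its addition is
composition of loops, and $\ch:\hK_A(T,X)\to\Hom(T,A(X))$ is a morphism of
$\lambda$-rings.
\end{thm}
\begin{proof}
Let $f\in U_l$, let $g_1,\dots,g_l\in U_m$, and let $h=f(g_1,\dots,g_l)$. Since
$A$ is a presheaf of simplicial $\lambda$-rings,
$\widehat f(\widehat g_1,\dots,\widehat g_l)$ is a lift of $h_A$. By Proposition
\ref{degzero} its value at $\bu_N$ is $f(g_1(\bu_N),\dots,g_l(\bu_N))$, which is
$h(\bu_N)$ by Theorem \ref{roessler}. By Theorem \ref{rigid} it equals
$\widehat h$. The same uniqueness shows that the lifts of the generators are the
projections. It also shows that the lift of $s_1+s_2$ is composition of loops,
since the latter is a lift of the addition of $A$ which induces the addition of
$\hK_0$. The last assertion is clear from the definition of the action.
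\end{proof}

\begin{rem}\label{usual}
The morphisms $K\to K$ underlying our $\lambda^k$ induce the usual operations on
algebraic $K$-theory \cite{Sou,GS2,Riou}. Indeed, the latter are defined by the
maps $BGL_r\to K$ attached to the virtual representations
$\lambda^k(\mathrm{id}_r-r)$. By Proposition \ref{maps} and Lemma
\ref{grass}(ii), such a map is determined by its classes in the groups
$K_0(G_{r,s})$, and in both cases these are $\lambda^k([Q_{r,s}]-r)$.
\end{rem}

We write $\Psi^k$ for the Adams operations of $\hK_A(T,X)$. They come from lifts
of the maps $\psi^k$, which multiply by $k^p$ in weight $p$. Composing with
$\rho$ gives lifts of $\psi^k:D\to D$, also denoted by $\Psi^k$. Since $\rho$
preserves weights, the induced map $\rho:\hK_A(T,X)\to\hK_D(T,X)$ commutes with
$\Psi^k$. By Lemma \ref{spheres}(i), $\Psi^k$ preserves the subgroup
$\hK_D(T,X)$, on which $\rho$ is the identity, so the two meanings of $\Psi^k$
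agree there.

\subsection{Product structure}
By Lemma \ref{spheres}, $\hK_n^T(X)$ is a subgroup of the ring $\hK_A(S^n,X)$.
We denote by $p_1,p_2$ the projections from a product of two spheres.

\begin{lmm}\label{square}
Let $X$ be projective and $n\geq1$. Then $\hK_0(X)\oplus\hK_n^T(X)$ is a
$\lambda$-subring of $\hK_A(S^n,X)$, in which $\hK_n^T(X)$ is a $\lambda$-ideal
of square zero.
\end{lmm}
\begin{proof}
Let $v\in P^n(S^n)$ be the Whitney form of the top simplex. Then $v^2=0$ for
reasons of degree. By Lemma \ref{spheres}, the group in question is the inverse
image under $\ch$ of
$$\iota Z_0(X)\oplus v\otimes\iota Z_n(X).$$
By \eqref{linear} this is a graded $\Q$-subalgebra of $\Hom(S^n,A(X))$, hence a
$\lambda$-subring. So its inverse image is a $\lambda$-subring, and the kernel
$\hK_n^T(X)$ of restriction to the base point is a $\lambda$-ideal in it.

Let $x,y\in\hK_n^T(X)$, with $\ch(x)=v\otimes\alpha$ and
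$\ch(y)=v\otimes\beta$. By Lemma \ref{hodge}, $\alpha\wedge\beta$ is a boundary
in $\cA(X)$. Hence on $S^n\times S^n$ we have $\ch(p_1^*x\cdot p_2^*y)=d\eta$,
with $\eta$ of the form $(p_1^*v\wedge p_2^*v)\otimes\sigma$. By \eqref{flat},
$$z=p_1^*x\cdot p_2^*y-a(\eta)$$
is the class of a map $|S^n\times S^n|\to F(X)$. The form $\eta$ restricts to
zero on the two axes and on the diagonal. So $z$ restricts to $0$ on the axes
and to $xy$ on the diagonal. In $\pi_n(S^n\times S^n)$ the diagonal is the sum of
the two axes. Therefore $xy=0$.
\end{proof}

The ring structure also gives products between arbitrary degrees $n,m\geq0$. Let
$x\in\hK_n^T(X)$ and $y\in\hK_m^T(X)$. Pointed maps from $S^n\times S^m$ to a
loop space, or to a simplicial abelian group, split naturally into maps from
$S^n$, from $S^m$ and from $S^n\wedge S^m$. The element
$\rho(p_1^*x\cdot p_2^*y)$ vanishes on both axes. It is thus the pull-back of a
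unique element
$$x\wedge y\in\hK_D(S^n\wedge S^m,X)$$
vanishing at the base point. Now identify $|S^n\wedge S^m|$ with $|S^{n+m}|$,
and evaluate cochains on the fundamental cycle. This sends $x\wedge y$ to an
element
$$x\times y\in\hK_{n+m}^T(X).$$
For $n=0$ it is the product $xy$ in $\hK_A(S^m,X)$.

\begin{prp}\label{product}
The product $\times$ is the one defined by Takeda, and
$\Psi^k(x\times y)=\Psi^k(x)\times\Psi^k(y)$.
\end{prp}
\begin{proof}
The operation $\Psi^k$ is a ring homomorphism of $\hK_A(S^n\times S^m,X)$ and
commutes with $\rho$ and with pull-backs. Hence
$\Psi^k(x\wedge y)=\Psi^k(x)\wedge\Psi^k(y)$. Evaluation on the fundamental cycle
is natural in the complex $\cD$, and $\psi^k$ is a chain morphism. So the passage
from $x\wedge y$ to $x\times y$ commutes with $\Psi^k$. This proves the formula.

By construction, $\times$ is induced by a lift of the strict morphism
$$\mu:D^2\to D,\qquad\mu(\omega,\omega')=\rho(j\omega\cdot j\omega').$$
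This morphism is the tensor product of $\bullet$ with the natural product
$I(Wc\wedge Wc')$ on cochains. The latter is dual to a rational
Eilenberg--Zilber map $e$.

Takeda's product \cite{Tak} is induced by the tensor product pairing on the
Gillet--Grayson model of $K$, together with his product formula for higher
Bott--Chern forms. That formula is a chain homotopy between
$\ch(\overline E\otimes\overline F)$ and
$\ch(\overline E)\bullet\ch(\overline F)$, for hermitian cubes $\overline E$ and
$\overline F$. Like \eqref{bw}, it is given by local expressions and is natural
on $\cV$. Composed with $e$, these data form a second lift of $\mu$. On spheres
this lift gives Takeda's product, since $e$ sends the fundamental cycle of
$S^n\wedge S^m$ to $[S^n]\otimes[S^m]$. Both lifts induce the tensor product of
hermitian bundles on $\hK_0$, so they agree on $\bu_N$. By Theorem \ref{rigid}
they are equal.
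\end{proof}

\subsection{The $\lambda$-ring structure}
As in algebraic $K$-theory, we make
$\hK_*^T(X)=\bigoplus_{n\geq0}\hK_n^T(X)$ a commutative ring by using $\times$
when one factor has degree zero, and declaring products of two elements of
positive degree to be zero. It contains the subring
$\hK_*(X)=\bigoplus_{n\geq0}\hK_n(X)$.

\begin{thm}[$\lambda$-ring structure]\label{main}
Let $X$ be a flat projective scheme over $\Z$ with smooth generic fiber. Then
$\hK_*^T(X)$ is a $\lambda$-ring, functorially in $X$, and $\hK_*(X)$ is a
$\lambda$-subring. For $k,l\geq1$ the following hold.
\begin{enumerate}[(i)]
\item On $\hK_0(X)$ the operations are those of Gillet and Soul\'e.
\item For $n\geq1$, $\lambda^k$ is an additive endomorphism of $\hK_n^T(X)$, on
which $\Psi^k=(-1)^{k-1}k\lambda^k$.
\item The map $\zeta:\hK_*^T(X)\to K_*(X)$ is a morphism of $\lambda$-rings. For
$n\geq1$, the maps $a$ and $\ch$ intertwine $\lambda^k$ with multiplication by
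$(-1)^{k-1}k^{p-1}$ on forms of weight $p$.
\item $\Psi^k\Psi^l=\Psi^{kl}$, and
$\Psi^k(x\times y)=\Psi^k(x)\times\Psi^k(y)$ for $x$ and $y$ of any degrees.
\end{enumerate}
\end{thm}
\begin{proof}
The ring $\bigoplus_{n\leq M}\hK_n^T(X)$ is the fiber product over $\hK_0(X)$ of
the $\lambda$-rings $\hK_0(X)\oplus\hK_n^T(X)$, $1\leq n\leq M$, of Lemma
\ref{square}. It is therefore a $\lambda$-ring, and so is the union over $M$.

Part (i) is Proposition \ref{degzero}. Part (ii) follows from the addition
formula and Newton's formula on an ideal of square zero. Part (iv) follows from
the $\lambda$-ring identities and Proposition \ref{product}.

In (iii), the assertion on $\zeta$ is Remark \ref{usual}. The assertion on $\ch$
follows from (ii) and $\ch\Psi^k=\psi^k\ch$, since $Z_n(X)$ is torsion free. It
implies that $\hK_n(X)=\ker(\ch)$ is stable under $\lambda^k$. Finally, for
$\eta$ of weight $p$, (ii) and \eqref{aformula} give
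$$\lambda^k(a(\eta))=k\lambda^k(a(\eta/k))=(-1)^{k-1}\Psi^k(a(\eta/k))
=a\big((-1)^{k-1}k^{p-1}\eta\big).\qedhere$$
\end{proof}

\subsection{Independence of the homotopy}
The operations were normalized in degree zero. We now show that the Adams
operations in positive degree do not depend on this normalization. Let $R$ be
$\Z$ or $\Q$, with $K_\Z=K$. The map $\ch$ factors through $K_R$. By
\eqref{exact} and the five lemma, replacing $K$ by $K_R$ in Section 2 replaces
$\hK_n^T(X)$ by $\hK_n^T(X)_R$.

\begin{thm}[Uniqueness of Adams operations]\label{indep}
Let $f:K\to K_R$ be a pointed morphism of presheaves on $\cV$ which induces
$\psi^k$ on $K_0$. Let $H$ be any pointed homotopy from $\ch\circ f$ to
$\psi^k\circ\ch:K\to D$. For projective $X$ and $n\geq1$, the map
$\hK_n^T(X)\to\hK_n^T(X)_R$ induced by $(f,H)$ is $\Psi^k$.
\end{thm}
\begin{proof}
By Proposition \ref{maps} and Lemma \ref{grass}(ii), $f$ is homotopic to the
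morphism underlying $\Psi^k$. We may thus assume that the two pairs differ only
in their homotopies. The difference of these is a morphism
$\theta:K\to\Omega D$. The two maps on $\hK_n^T(X)$ then differ, up to sign, by
$a\circ\theta_*\circ\zeta$, where $\theta_*:K_n(X)\to H_{n+1}(X)$ is the map on
homotopy groups.

By Proposition \ref{maps} and the vanishing of $H_2(Y_N)$, we have
$\pi_0\Map(K,\Omega D)=\varprojlim H_1(Y_N)$. Moreover $\pi_0\Map(K,D)$ maps onto
$\varprojlim H_0(Y_N)$. By Lemma \ref{grass}(i), it follows that
$\theta=\epsilon\bullet\theta'$ for some $\theta':K\to D$. So $\theta_*$ takes
values in $\epsilon\bullet H_n(X)$, which is zero by Lemma \ref{hodge}.
\end{proof}

\begin{rem}\label{feliu}
The method of \cite{Fel} is to produce a commutative square of chain complexes
representing $\psi^k$ and $\ch$. By Theorem \ref{indep}, any such square which
is natural on $\cV$ yields the rationalization of our $\Psi^k$ in positive
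degree. We make no claim on the particular square in the arXiv version of
\cite{Fel}, which needs an adjustment for $k\geq3$. It multiplies the
differentials of Koszul complexes by numbers $1/\sqrt l$, which does not give
morphisms over $\Z$. Also, with the metrics chosen there, it sends
$\overline\cO$ to the trivial bundle with $\|1\|^2=(k-1)!$. None of our proofs
uses that construction.
\end{rem}

\subsection{The weight decomposition}
Recall that $\gamma^k=\sum_{i=1}^k\binom{k-1}{i-1}\lambda^i$. Following
Soul\'e's approach in algebraic $K$-theory \cite{Sou}, we deduce the vanishing of
$\gamma^k$ from Suslin's stability theorem \cite{Sus}: for a commutative local
ring $O$, the map $\pi_iBGL_r(O)^+\to K_i(O)$ is bijective if $i\geq1$ and
$r\geq2i+1$.

\begin{prp}\label{gamma}
Let $X\in\cV$ be projective of Krull dimension $d$, let $n\geq1$ and put
$r=2n+2d+1$. Then $\gamma^k=0$ on $\hK_n^T(X)$ for all $k>r$.
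\end{prp}
\begin{proof}
Let $A'$ be the quotient of $A$ by the weights greater than $r$. Let $F'$ be the
homotopy fiber of $K\to A'$, and define $\hK_{A'}(T,X)$ as in Section 2. The
groups $\cD_n(X)$ and $\cD_{n+1}(X)$ vanish in weights $p>r$, since there they
consist of forms of degree greater than $2d$. So Lemma \ref{spheres}, applied to
the weights at most $r$, shows that $\hK_n^T(X)\to\hK_{A'}(S^n,X)$ is injective.

The weight zero part of $A$ is the discrete set of invariant locally constant
real functions. Hence $\ch$ sends the rank zero part $K^0\subset K$ into the
ideal $A^+$ of positive weights. In a graded $\Q$-algebra, $\gamma^k$ sends this
ideal into weights at least $k$: in terms of formal Chern roots $x_i$, it is the
$k$-th elementary symmetric function of the $e^{x_i}-1$. So the composition
$$A^+\xrightarrow{\gamma^k}A\to A'$$
is identically zero. The lift of $\gamma^k$ therefore defines a morphism
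$g:K^0\to F'$. By the definition of the action, if $x\in\hK_A(T,X)$ has rank
zero, then the image of $\gamma^k(x)$ in $\hK_{A'}(T,X)$ is
\begin{equation}\label{g}
g\circ\zeta(x)\in[T,F'(X)].
\end{equation}

We claim that $g$ is null-homotopic on $BGL_r\to K^0$, $E\mapsto[E]-r$. By
Proposition \ref{maps}, $\Map(BGL_r,F')\simeq\holim_sF'(G_{r,s})$. The groups
$\pi_1F'(G_{r,s})$ are finite by Lemma \ref{grass}, so it suffices to restrict to
each $G_{r,s}$. There, by \eqref{g} and Proposition \ref{degzero}, we obtain the
image of $\gamma^k([\overline Q_{r,s}]-r)\in\hK_0(G_{r,s})$. This element is
zero, because
$$\gamma_t([\overline Q_{r,s}]-r)=\sum_{i=0}^r
\big[\textstyle\bigwedge^i\overline Q_{r,s}\big]\,t^i(1-t)^{r-i}$$
has degree at most $r$. This proves the claim.

Let $B_r$ be the Zariski sheaf of spaces associated to
$U\mapsto BGL_r(\cO(U))^+$. Since $F'$ is local, $g$ is also null-homotopic on
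$B_r\to K^0$. By stability, this last morphism is bijective on the homotopy
groups of the stalks in degrees at most $n+d$. Hence the homotopy fibers of
$B_r^{S^n}\to(K^0)^{S^n}$ have $(d-1)$-connected stalks. On a noetherian space of
dimension $d$, a sheaf of spaces with $(d-1)$-connected stalks has a global
section \cite[\S7.2.4]{Lur}. So every map $S^n\to K^0(X)$ factors through
$B_r(X)$ up to homotopy. Thus \eqref{g} vanishes for all $x\in\hK_n^T(X)$.
\end{proof}

If the $\lambda^k$ act additively on a group $M$, let $M^{(p)}$ be the subgroup
where $\lambda^k=(-1)^{k-1}k^{p-1}$ for all $k\geq1$. On it, $\Psi^k=k^p$.

\begin{thm}[Weight decomposition]\label{weights}
Let $X$ be a flat projective scheme over $\Z$ of dimension $d$, with smooth
generic fiber. Let $n\geq1$ and $r=2n+2d+1$.
\begin{enumerate}[(i)]
\item For all positive integers $k_1,\dots,k_r$, the operator
$\prod_{p=1}^r(\Psi^{k_p}-k_p^{\,p})$ is zero on $\hK_n^T(X)$.
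\item If $R\subset\Q$ is a subring in which $(2n+2d)!$ is invertible, then
$$\hK_n^T(X)_R=\bigoplus_{p=1}^r\hK_n^T(X)_R^{(p)},\qquad
\hK_n(X)_R=\bigoplus_{p=1}^r\hK_n(X)_R^{(p)}.$$
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Lambda$ be the ring with $\Z$-basis $e_1,e_2,\dots$ and product
$e_ke_l=e_{kl}$. It acts on any $\lambda$-ideal of square zero by
$e_k=(-1)^{k-1}\lambda^k$. Indeed, it suffices to check the relation on
$J/J^2$, where $J$ is the augmentation ideal of $U_1$. This group is torsion
free, and on it $\psi^k=ke_k$.

Let $w_p:\Lambda\to\Z$ be the ring homomorphism with $w_p(e_k)=k^{p-1}$. Identify
$\Lambda$ additively with $t\Z[t]$ by $e_k\mapsto t^k$. Then $\gamma^k$ becomes
$t(1-t)^{k-1}$, so the $\gamma^k$ form a basis. The map $w_p$ becomes
$(t\,d/dt)^{p-1}$ followed by evaluation at $t=1$. Hence
$$w_p(\gamma^k)=0\quad(p<k),\qquad w_k(\gamma^k)=(-1)^{k-1}(k-1)!.$$
It follows that the kernel of $w=(w_1,\dots,w_r):\Lambda\to\Z^r$ is spanned by
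the $\gamma^k$ with $k>r$, and that $w$ becomes surjective when $(r-1)!$ is
inverted.

By Proposition \ref{gamma}, $\ker w$ annihilates $\hK_n^T(X)$. The operator in
(i) lies in $\ker w$. For (ii), both groups are modules over
$(\Lambda/\ker w)_R=R^r$, and the idempotents of this ring give the
decompositions.
\end{proof}

\begin{crl}
If $(2n+2d+2)!$ is invertible in $R\subset\Q$, then for every $p\geq1$ there is
an exact sequence
$$K_{n+1}(X)_R^{(p)}\to\cD^{2p-n-1}(X,p)/\im d\to\hK_n^T(X)_R^{(p)}
\to K_n(X)_R^{(p)}\to0.$$
\end{crl}
\begin{proof}
By Theorem \ref{main}(iii), \eqref{exact} is a sequence of $\Lambda$-modules. The
group $K_{n+1}(X)$ is a quotient of $\hK_{n+1}^T(X)$. So, after tensoring with
$R$, the ring $\Lambda$ acts on all terms through $R^{r+2}$, and the sequence
splits according to the idempotents of this ring.
\end{proof}

\begin{rem}
Theorem \ref{param} holds without any properness assumption. The passage from it
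to additive operations on $\hK_n^T(X)$ used Lemma \ref{hodge}, which depends on
the compactness of $X(\C)$. We have not tried to make the bound $2n+2d+1$
optimal, and we do not address the compatibility of $\Psi^k$ with Takeda's direct
images.
\end{rem}

\end{document}
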